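\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\bH}{\bar{H}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Nn}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Max}{MaxSpec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\len}{length}

\title[Azumaya loci of large quantum groups]{On the center and the Azumaya locus of \\ large quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

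\begin{document}

\begin{abstract}
We consider the Drinfeld doubles $U$ of distinguished pre-Nichols algebras of diagonal type, which generalize the De Concini--Kac quantum groups at roots of unity. We show that $U$ is prime, that its PI degree is the dimension of the Nichols algebra, and that its center is free over the Frobenius center, with a basis indexed by the simple modules of the small quantum group. For the large quantum groups of Andruskiewitsch--Angiono--Yakimov, which include the contragredient quantum supergroups, we prove that the Azumaya locus is the smooth locus of the center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\chi$ be a bicharacter of $Q=\mz^\theta$ with values in the complex roots of unity, whose Nichols algebra $\mathcal{B}$ has finite dimension $d$. Let $U=U(\chi)$ be the Drinfeld double attached to the distinguished pre-Nichols algebra of $\chi$.

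The Hopf algebra $U$ is due to Angiono \cite{An}. Under the standard condition \eqref{central}, which we always impose, it is free of finite rank over a central Hopf subalgebra $Z_0$, its Frobenius center. The fibre of $U$ at the unit of the group $\Max Z_0$ is a finite dimensional Drinfeld double $\uu$, the small quantum group. When $\chi$ has a connected diagram and belongs to a one-parameter family, Andruskiewitsch, Angiono and Yakimov call $U$ a \emph{large quantum group} \cite{AAY}. Up to a doubling of the Cartan part, these algebras are the multiparameter De Concini--Kac forms of the quantum groups, of the contragredient quantum supergroups, and of two further families $\mathtt{wk}(4)$ and $\mathtt{br}(2)$.

A basic problem on the representations of such an algebra is to find its \emph{Azumaya locus}, the set of central characters of the simple modules of maximal dimension. For a semisimple Lie algebra, the center of the De Concini--Kac algebra was computed in \cite{DCK,DCKP} (see \cite{Ta,LTV} for other roots of unity and other forms). Brown and Goodearl then proved that its Azumaya locus is the smooth locus of the center \cite{BG1}.

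The theorem of Brown and Goodearl requires an algebra of finite global dimension which is Azumaya in codimension one. Both hypotheses fail for supergroups. An isotropic root gives a subalgebra $\mc[E]/(E^2)$ over which $U$ is free, so the global dimension is infinite. Already for $\mathfrak{sl}(2|1)$, the atypical modules form a hypersurface outside the Azumaya locus \cite{AAB}. Moreover $U$ has zero divisors, and the maximal order arguments used to compute the center in \cite{DCK,DCKP} do not apply.

\smallskip

Our main result is that the Azumaya locus and the smooth locus coincide nevertheless, for every large quantum group. We also determine the center and the PI degree of $U(\chi)$ for all diagonal types.

\smallskip

The description of the simple modules of quantum supergroups at roots of unity is singled out as an open problem in \cite[\S 1.3]{AAY}. That paper shows that the fibres of $U$ are constant along symplectic leaves, and describes the leaves. The centers and simple modules have been worked out for $\mathfrak{osp}(1|2)$ and $\mathfrak{sl}(2|1)$ by direct computation \cite{AB,AAB}, and the simplicity of Kac modules for $\mathfrak{gl}(m|n)$ is studied in \cite{Zh}. For general $\chi$, the available results concern the quotient $\bar U$ of $U$ in which the central powers of root vectors vanish. Heckenberger and Yamane computed its Shapovalov determinant \cite{HY}, and Batra and Yamane its center \cite{BY}. This quotient sees only a maximal torus of $\Max Z_0$. For Lie superalgebras in positive characteristic, a birational description of the center is given in \cite{SZR}.

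\medskip

\noindent {\bf Results and plan of the paper.} Section \ref{sec:prelim} recalls facts on Azumaya loci and Poisson orders.

In Section \ref{sec:hopf} we consider an arbitrary complex Hopf algebra $H$ which is a finite module over a central Hopf subalgebra $C$, where $C$ is an affine domain. Let $\bH$ be the fibre of $H$ at the counit of $C$, and $\Irr\bH$ the set of its simple modules.

\begin{teo}\label{intro1} {\rm (see Th.\,\ref{thm:hopf})}
Assume that $H$ is semiprime and $\bH$ is factorizable. Then the center of $H$ is a direct summand of the $C$-module $H$, and it is a direct sum of projective $C$-modules of rank one indexed by $\Irr\bH$.
\end{teo}

The summands deform the lines spanned by the central quantum traces of $\bH$ \cite{Dr}. We obtain them from the socle of $H$ as a Yetter--Drinfeld module over $\bH$. The rigidity of this socle is a concrete form of the principle that bi-Galois objects induce autoequivalences of Drinfeld centers \cite{Scha,ENO}. To see that there are no other central elements we use Radford's trace formula \cite{Ra}, in a twisted version of the known inclusion of the Higman ideal in the socle (see \cite{CW}). The factorizability of the fibre at the unit has been used to control generic fibres in \cite{GJS} and, together with quantum traces, in \cite[\S 5.4]{BFR}, in both cases for quantized character varieties.

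Section \ref{sec:large} presents the algebras $U$ and their Verma modules. In Section \ref{sec:center} we deduce:

\begin{teo}\label{intro2} {\rm (see Th.\,\ref{thm:center})}
The algebra $U$ is prime, of PI degree $d$. Its center $Z$ is a Cohen--Macaulay domain. It is a free $Z_0$-module with a basis $(c_V)_{V\in\Irr\uu}$ of elements of degree zero.
\end{teo}

Section \ref{sec:azumaya} is devoted to the Azumaya locus. We first treat the baby Verma modules $M_y(\lambda)$, which have dimension $d$. Here $\lambda$ is the highest weight, and $y$ is an arbitrary value of the central powers of the negative root vectors. Typical weights are defined in \S\ref{sub:verma}.

\begin{teo}\label{intro3} {\rm (see Th.\,\ref{thm:verma})}
The module $M_y(\lambda)$ is simple if and only if its central character is a smooth point of $\Max Z$. In that case $\lambda$ is typical.
\end{teo}

The proof has two parts. A length computation along each factor of the Shapovalov determinant shows that, where $U$ is locally free over $Z$, a general weight on that factor shares its central character with only one other weight. An atypical weight shares it with at least two others, so it is excluded. For typical weights we then show that Verma modules have no self-extensions in high degrees, by moving step by step to the opposite Borel subalgebra. This replaces the finiteness of the global dimension.

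Combining Th.\,\ref{intro3} with the description of symplectic leaves in \cite{AAY}, we obtain:

\begin{teo}\label{intro4} {\rm (see Th.\,\ref{thm:main})}
The Azumaya locus of a large quantum group is the smooth locus of $\Max Z$.
\end{teo}

The result passes to the usual quantum supergroups, with a single Cartan part and a parity operator (Rk.\,\ref{rk:usual}). Theorems \ref{intro2} and \ref{intro3} also cover the diagonal types which lie in no one-parameter family. We do not prove Th.\,\ref{intro4} for those types, since the results of \cite{AAY} do not apply to them.

\medskip

\noindent {\bf Consequences for representations.} By the facts recalled in \S\ref{sub:azumaya}, Theorems \ref{intro2} and \ref{intro4} give:

\begin{cor}
Let $U$ be a large quantum group. A smooth point of $\Max Z$ is the central character of exactly one simple $U$-module, and this module has dimension $\dim\mathcal B$. Every simple module over a singular point has smaller dimension.
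\end{cor}

Thus the simple modules of maximal dimension are determined, through the Jacobian criterion, by the multiplication table of the elements $c_V$.

\section{General preliminaries}\label{sec:prelim}

We work over $\mc$. The center of an algebra $A$ is denoted $\mathcal Z(A)$. We use Sweedler's notation with implicit summation.

\subsection{Fibres}
Let $C$ be an affine commutative domain. For $x\in\Max C$, with maximal ideal $\mm_x$, the fibre of a $C$-module $P$ is $P_x=P/\mm_xP$.

\begin{lem}\label{lem:rank}
1. A finite $C$-module whose fibres have constant dimension is projective.

2. Let $f\colon P\to P'$ be a map of finite projective $C$-modules such that the rank of $f_x$ is constant. Then its kernel and image are direct summands, and $(\ker f)_x=\ker f_x$.
\end{lem}

\begin{proof}
The first claim is standard, as $C$ is reduced. The second follows by applying it to the cokernel of $f$.
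\end{proof}

\subsection{Azumaya points and free points}\label{sub:azumaya}
Let $A$ be a prime affine algebra, finite over its center $Z$, of PI degree $d$. Its simple modules have dimension at most $d$, and each $\xi\in\Max Z$ is the central character of one of them. We write $A_{(\xi)}$ and $Z_{(\xi)}$ for the localizations at $\xi$. The following conditions are equivalent, and define the Azumaya locus \cite[\S III.1]{BG2}:
\begin{itemize}
\item $A_{(\xi)}$ is an Azumaya algebra over $Z_{(\xi)}$;
\item $A/\mm_\xi A\cong M_d(\mc)$;
\item $\xi$ is the central character of a simple module of dimension $d$.
\end{itemize}
We say that $\xi$ is a \emph{free point} if $A_{(\xi)}$ is a free $Z_{(\xi)}$-module. Its rank is then $d^2$. The free points form an open set which contains the Azumaya locus.

\begin{lem}\label{lem:smooth}
1. If $A$ is free of finite rank over a regular affine central subalgebra, then every smooth point of $\Max Z$ is free.

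2. Let $\xi$ be an Azumaya point and $V$ the corresponding simple module. If $\Ext^i_A(V,V)=0$ for $i\gg0$, then $\xi$ is smooth.
\end{lem}

\begin{proof}
1. The $Z$-module $A$ is maximal Cohen--Macaulay, so the Auslander--Buchsbaum formula applies.

2. Let $\hat Z$ be the completion of $Z_{(\xi)}$. Then $A\otimes_Z\hat Z\cong M_d(\hat Z)$, whence $\Ext^i_A(V,V)\cong\Ext^i_{\hat Z}(\mc,\mc)$. By Serre's criterion $\hat Z$ is regular.
\end{proof}

\subsection{Poisson orders}\label{sub:poisson}
Let $C$ be an affine Poisson domain. A \emph{Poisson $C$-order} is an algebra $A$, finite over the central subalgebra $C$, with a linear map $c\mapsto\partial_c$ from $C$ to the derivations of $A$ such that $\partial_c$ extends $\{c,-\}$. By a theorem of Brown and Gordon \cite[\S 4]{BGo}, the algebras $A_x$ and $A_{x'}$ are isomorphic whenever $x$ and $x'$ lie on the same symplectic leaf.

\section{General facts on module-finite Hopf algebras}\label{sec:hopf}

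In this section $H$ is a Hopf algebra, finite over a central Hopf subalgebra $C$ which is an affine domain. So $\Omega=\Max C$ is a connected algebraic group. The fibre $\bH=H_1$ is a finite dimensional Hopf algebra, and we denote the projection by $\pi\colon h\mapsto\bar h$.

\subsection{The fibres as Yetter--Drinfeld modules}
A Yetter--Drinfeld module over $\bH$ is a left module and left comodule such that
\[ (hy)_{(-1)}\otimes(hy)_{(0)}=h_{(1)}y_{(-1)}S(h_{(3)})\otimes h_{(2)}y_{(0)}. \]
These are the modules over a finite dimensional algebra $D\supset\bH$, the Drinfeld double. The adjoint action $\bar h\cdot a=h_{(1)}aS(h_{(2)})$ and the coaction $(\pi\otimes\mathrm{id})\Delta$ make $H$ a $D$-module. Both are $C$-linear, so each $H_x$ is a $D$-module too. The $\bH$-invariants of $H$ and of $H_x$ are their centers. For any $D$-module $Y$, the map $f\mapsto\varepsilon\circ f$ is an isomorphism
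\begin{equation}\label{coind}
\Hom_D(Y,\bH)\cong\Hom_{\bH}(Y,\mc),
\end{equation}
whose inverse sends $\varphi$ to $y\mapsto y_{(-1)}\varphi(y_{(0)})$.

\begin{lem}\label{lem:galois}
For every $x\in\Omega$, the left $\bH$-comodules $H_x$ and $\bH$ are isomorphic. In particular $H$ is a projective $C$-module.
\end{lem}

\begin{proof}
The map $H_x\otimes H_x\to\bH\otimes H_x$, $a\otimes b\mapsto\bar a_{(1)}\otimes a_{(2)}b$, is colinear for the coactions on the first factors. It has the inverse $\bar h\otimes b\mapsto h_{(1)}\otimes S(h_{(2)})b$, which is well defined because $c_{(1)}(x)\,S(c_{(2)})(x)=\varepsilon(c)$ for $c\in C$. As $H_x\ne0$, the Krull--Schmidt theorem gives the first claim. The second follows from Lemma \ref{lem:rank}.
\end{proof}

\subsection{Rigidity of the socle}

\begin{prop}\label{prop:rigid}
If $Y$ is a simple $D$-module, then $\dim\Hom_D(Y,H_x)$ does not depend on $x\in\Omega$.
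\end{prop}

\begin{proof}
Let $P$ be the $C$-module of $\bH$-colinear maps $Y\to H$. By Lemma \ref{lem:galois}, the space of colinear maps $Y\to H_x$ has dimension $\dim Y$ for all $x$. So by Lemma \ref{lem:rank}, $P$ is projective and has these spaces as fibres.

For $f\in P$ and $h\in H$, set
\begin{gather*}
(f\cdot h)(y)=S(h_{(1)})\,f(\bar h_{(2)}y)\,h_{(3)},\\
f_{(0)}(y)\otimes f_{(1)}=(\mathrm{id}\otimes\pi)\Delta(f(y)).
\end{gather*}
The second formula defines a right coaction of $\bH$ on $P$, by coassociativity. The map $f\cdot h$ is colinear, because the left coaction sends $(f\cdot h)(y)$ to
\begin{multline*}
S(\bar h_{(2)})\bar h_{(3)}\,y_{(-1)}\,S(\bar h_{(5)})\bar h_{(6)}\otimes S(h_{(1)})f(\bar h_{(4)}y_{(0)})h_{(7)}\\
=y_{(-1)}\otimes(f\cdot h)(y_{(0)}).
\end{multline*}
Also $f\cdot c=\varepsilon(c)f$ for $c\in C$, so we get a right action of $\bH$. The definitions give
\[ (f\cdot h)_{(0)}\otimes(f\cdot h)_{(1)}=f_{(0)}\cdot h_{(2)}\otimes S(\bar h_{(1)})f_{(1)}\bar h_{(3)}. \]
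Thus $P$ is a right Yetter--Drinfeld module, that is, a module over a second finite dimensional algebra $D'$. This action is $C$-linear.

If $e\in D'$ is an idempotent, $Pe$ is a projective $C$-module and has constant rank. Hence the composition factors of the $D'$-module $P_x$ do not depend on $x$. The map $f\mapsto\varepsilon\circ f$ identifies $P_1$ with $Y^*$, endowed with the transposed action and coaction, so $P_1$ is simple. Therefore $P_x\cong P_1$ for all $x$.

Finally $f(\bar hy)=h_{(1)}(f\cdot h_{(2)})(y)S(h_{(3)})$. So the $\bH$-invariants of $P_x$ form exactly the space $\Hom_D(Y,H_x)$.
\end{proof}

\begin{cor}\label{cor:socle}
For a simple $D$-module $Y$, put $\mathcal E_Y=Y^{\bH}\otimes\Hom_D(Y,H)$. Evaluation embeds $\mathcal E=\bigoplus_Y\mathcal E_Y$ in $\mathcal Z(H)$. The image is a direct summand of the $C$-module $H$, with fibres $\mathcal E_x=\mathcal Z(H_x)\cap\Soc_D(H_x)$.
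\end{cor}

\begin{proof}
By Prop.\,\ref{prop:rigid} and Lemma \ref{lem:rank}, $\Hom_D(Y,H)$ is projective with fibres $\Hom_D(Y,H_x)$. So $\mathcal E_x\to H_x$ is injective for all $x$, and its image is the space of $\bH$-invariants of $\Soc_D(H_x)$. Now apply Lemma \ref{lem:rank} to $\mathcal E\to H$.
\end{proof}

\subsection{The factorizable case}
We use two properties of a factorizable Hopf algebra $\bH$. The automorphism $S^2$ is inner \cite{Dr}, and there is an isomorphism of algebras $D\cong\bH\otimes\bH$ whose restriction to $\bH$ is $\Delta$ \cite{RS,Schn}. Drinfeld doubles are factorizable.

\begin{lem}\label{lem:trace}
Let $\Lambda$ be a nonzero left integral of $\bH$, $J$ the Jacobson radical, and $\psi$ an anti-automorphism of the algebra $\bH$. For every $h\in\bH$, the element $\Theta=\Lambda_{(1)}h\,\psi(\Lambda_{(2)})$ satisfies $J\Theta=\Theta J=0$.
\end{lem}

\begin{proof}
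Let $\tau\in\bH^*$ be the right integral with $\tau(\Lambda)=1$. It is a Frobenius form, so $\tau(ab)=\tau(\nu(b)a)$ for some automorphism $\nu$. We have $a=\tau(a\Lambda_{(1)})S(\Lambda_{(2)})$ for all $a$. Hence a linear endomorphism $f$ of $\bH$ has trace $\tau\bigl(f(S\Lambda_{(2)})\Lambda_{(1)}\bigr)$ \cite{Ra}.

It follows that $\tau(g\Theta)$ is the trace of $a\mapsto\nu\bigl(h\,\psi(S^{-1}a)\bigr)g$. If $g\in J$, this map sends $J^i$ into $J^{i+1}$ for all $i\geq 0$, so it is nilpotent. Thus $\tau(J\Theta)=0$, and also $\tau(\Theta J)=\tau(\nu(J)\Theta)=0$. The kernel of $\tau$ contains no nonzero one-sided ideal, and the lemma follows.
\end{proof}

In characteristic zero, a finite dimensional algebra is semisimple if and only if the trace form of its regular representation is nondegenerate. So the set of $x$ with $H_x$ semisimple is open. It is nonempty if and only if $H\otimes_C\mathrm{Frac}(C)$ is semisimple, that is, if and only if $H$ is semiprime.

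\begin{teo}\label{thm:hopf}
Assume that $H$ is semiprime and $\bH$ is factorizable. Then
\[ \mathcal Z(H)=\bigoplus_{V\in\Irr\bH}\mathcal E_{V^*\boxtimes V}. \]
Each summand is a projective $C$-module of rank one, and $\mathcal Z(H)$ is a direct summand of $H$.
\end{teo}

\begin{proof}
The simple $D$-modules are the external products $W\boxtimes V$ with $V,W\in\Irr\bH$, and $W\boxtimes V$ restricts to the $\bH$-module $W\otimes V$. By \eqref{coind}, $\Hom_D(W\boxtimes V,\bH)$ is a line if $W\cong V^*$, and is zero otherwise. The invariants of $V^*\otimes V$ form a line, since $V^{**}\cong V$. So by Prop.\,\ref{prop:rigid} and Cor.\,\ref{cor:socle} it only remains to prove that $\mathcal Z(H)\subset\mathcal E$.

By \eqref{coind}, the $D$-module $\bH$ is $\Hom_{\bH}(D,\mc)$. Multiplication identifies $D$ with the tensor product of $\Delta(\bH)$ and either factor of $\bH\otimes\bH$. Over either factor, the $D$-module $H_1$ is therefore isomorphic to $\bH^*$, which is free of rank one. Lifting generators to $H$, we see that $H_x$ has the same property for $x$ near $1$. So for $x$ in a dense open set, $H_x$ is both semisimple as an algebra and free of rank one over each factor. Fix such an $x$.

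If $X$ is a simple $H_x$-module, the functor
\[ \Hom_{\bH}(-,\End_\mc X)\cong\Hom_{H_x}(-\otimes X,X) \]
is exact. Hence $H_x=\bigoplus_X\End_\mc X$ is an injective $\bH$-module, and so a projective one. Its invariants are therefore $\mathcal Z(H_x)=\Lambda\cdot H_x$.

Identify $H_x$ with $\bH$ as a module over the first factor. The second factor acts faithfully by endomorphisms of this module. So $(a\otimes b)\cdot h=ah\,\psi(b)$ for an anti-automorphism $\psi$ of $\bH$. Since $\psi(J)=J$, Lemma \ref{lem:trace} shows that $\Lambda\cdot H_x$ is killed by $J\otimes\bH+\bH\otimes J$, which is the radical of $D$. Thus $\mathcal Z(H_x)\subset\Soc_D(H_x)$, that is, $\mathcal Z(H_x)=\mathcal E_x$.

Consequently, the image of any $z\in\mathcal Z(H)$ in the projective module $H/\mathcal E$ vanishes on a dense set of fibres. So $z\in\mathcal E$.
\end{proof}

\section{Preliminaries on large quantum groups}\label{sec:large}

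\subsection{The algebra $U$}\label{sub:U}
The facts in this subsection are taken from \cite[\S\S 2--4]{An}; see also \cite[\S 4]{AAY}, where $L_i$ is replaced by its inverse.

Let $\alpha_1,\dots,\alpha_\theta$ be the standard basis of $Q$, and $Q_+$ the monoid which it generates. Put $\tilde\chi(a,b)=\chi(a,b)\chi(b,a)$. Let $\Delta_+\subset Q_+$ be the set of positive roots of $\mathcal B$. They are primitive and pairwise non-proportional. For $\beta\in\Delta_+$, let $N_\beta\geq2$ be the order of $q_\beta=\chi(\beta,\beta)$. Then $d=\prod_\beta N_\beta$.

A root $\beta$ is a \emph{Cartan root} if $\tilde\chi(\beta,a)^{N_\beta}=1$ for all $a\in Q$.\footnote{This agrees with \cite{An}. Indeed, by the definition of the Cartan integers $c_{ij}$, one has $\tilde\chi(\alpha_i,\alpha_j)=q_{\alpha_i}^{c_{ij}}$ if and only if $\tilde\chi(\alpha_i,\alpha_j)$ is a power of $q_{\alpha_i}$.} As in \cite{AAY}, we assume throughout that
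\begin{equation}\label{central}
\chi(a,\beta)^{N_\beta}=1\quad\text{for all }a\in Q\text{ and all Cartan roots }\beta.
\end{equation}

The algebra $U=U(\chi)$ is generated by elements $E_i$, $F_i$ and by the group algebra $U^0$ of $Q\times Q$, whose standard basis we write $K_aL_b$. The relations are
\begin{gather*}
K_aE_i=\chi(a,\alpha_i)E_iK_a,\qquad L_aE_i=\chi(\alpha_i,a)^{-1}E_iL_a,\\
K_aF_i=\chi(a,\alpha_i)^{-1}F_iK_a,\qquad L_aF_i=\chi(\alpha_i,a)F_iL_a,\\
E_iF_j-F_jE_i=\delta_{ij}(K_{\alpha_i}-L_{\alpha_i}),
\end{gather*}
together with the homogeneous relations of the distinguished pre-Nichols algebras among the $E_i$ and among the $F_i$. We will not need the form of the latter. The algebra $U$ is a $Q$-graded Hopf algebra, with $\deg E_i=\alpha_i=-\deg F_i$. It has a triangular decomposition $U=U^-U^0U^+=U^+U^0U^-$.

Fix a reduced expression $s_{i_1}\cdots s_{i_r}$ of the longest element of the Weyl groupoid at $\chi$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\chi_k=\chi\circ(w_k\times w_k)$. The positive roots are the elements $\beta_k=w_{k-1}\alpha_{i_k}$, and $w_rQ_+=-Q_+$.

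For $i=i_k$ there is a Lusztig isomorphism $U(\chi_k)\to U(\chi_{k-1})$, which acts by $s_i$ on degrees and on the indices of $K_a$ and $L_a$. This isomorphism and its inverse exchange $E_i$ and $F_i$ up to units of $U^0$, and send the other $E_j$ into the positive part. Let $\mathsf T_k\colon U(\chi_k)\to U$ be the composite of the first $k$ of them. The root vectors are
\[ E_{\beta_k}=\mathsf T_{k-1}(E_{i_k})\in U^+,\qquad F_{\beta_k}=\mathsf T_{k-1}(F_{i_k})\in U^-. \]
If $\beta$ is not a Cartan root, then $E_\beta^{N_\beta}=F_\beta^{N_\beta}=0$. If it is a Cartan root, these powers are central. The monomials $E^{\mathbf a}=E_{\beta_r}^{a_r}\cdots E_{\beta_1}^{a_1}$, with $a_k<N_{\beta_k}$ whenever $\beta_k$ is not a Cartan root, form a basis of $U^+$. The same holds for the monomials $F^{\mathbf a}$ in $U^-$. We call $\mathbf a$ \emph{restricted} if $a_k<N_{\beta_k}$ for all $k$.

Let $Z_0^+$ and $Z_0^-$ be the polynomial algebras generated by the $E_\beta^{N_\beta}$ and by the $F_\beta^{N_\beta}$, for Cartan roots $\beta$. Let $Z_0^0$ be generated by those $K_a$ and those $L_a$ which are central. Since $\chi$ has finite order, $U^0$ has finite rank $n$ over $Z_0^0$. The \emph{Frobenius center}
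\[ Z_0=Z_0^-\otimes Z_0^0\otimes Z_0^+ \]
is a central Hopf subalgebra: it is the one of \cite[\S 4]{An}, enlarged by central group-like elements. It is a regular factorial ring, and $U$ is free of rank $nd^2$ over it.

In the fibre $\uu$ at the counit, $U^\pm$ become Nichols algebras, and the two copies of $Q$ are divided by the left and right radicals of $\chi$. The pairing between the two halves of $\uu$ is thus nondegenerate. So $\uu$ is the Drinfeld double of a finite dimensional Hopf algebra, and is factorizable.

We write $Z=\mathcal Z(U)$, and $Z^\circ$ for its component of degree zero.

\subsection{Verma modules}\label{sub:verma}
The points of the torus $T=\Max U^0$ are called weights. For $\lambda\in T$ and $b\in Q$, define $\lambda+b\in T$ by
\[ (\lambda+b)(K_a)=\chi(a,b)\lambda(K_a),\qquad(\lambda+b)(L_a)=\chi(b,a)^{-1}\lambda(L_a). \]
An element of degree $b$ sends vectors of weight $\lambda$ to vectors of weight $\lambda+b$.

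The Verma module $M(\lambda)=U\otimes_{U^0U^+}\mc_\lambda$ is graded, and free of rank $d$ over $Z_0^-$. The algebra $Z^\circ$ acts on it by a character $\kappa(\lambda)$. It is given by $z\mapsto\lambda(\hc z)$, where $\hc\colon U^-U^0U^+\to U^0$ is the Harish-Chandra projection. For $y$ in the affine space $\Nn=\Max Z_0^-$, the \emph{baby Verma module} is
\[ M_y(\lambda)=M(\lambda)/\mm_yM(\lambda). \]
If $v_\lambda$ is its generator, the vectors $F^{\mathbf a}v_\lambda$ with $\mathbf a$ restricted form a basis. A simple module on which the $E_\beta^{N_\beta}$ vanish is a quotient of a baby Verma module, because $U^+$ acts on it through the local algebra $\mathcal B$.

Let $\Sh\in U^0$ be the determinant of the matrix $\bigl(\hc(E^{\mathbf b}F^{\mathbf c})\bigr)$, where $\mathbf b$ and $\mathbf c$ are restricted. Let $\rho$ be the character of $Q$ with $\rho(\alpha_i)=q_{\alpha_i}$. Multiplying the formulas of \cite[Th.\,7.3]{HY} over all degrees, we have, up to a nonzero scalar,
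\begin{equation}\label{shap}
\Sh=\prod_{\beta\in\Delta_+}\prod_{t=1}^{N_\beta-1}\bigl(\rho(\beta)K_\beta-q_\beta^tL_\beta\bigr)^{d(N_\beta-t)/N_\beta}.
\end{equation}
The exponent counts the restricted monomials in which $F_\beta$ occurs at least $t$ times. The factors define pairwise distinct irreducible hypersurfaces
\[ T_{\beta,t}=\{\lambda\in T\mid\rho(\beta)\,\lambda(K_\beta L_\beta^{-1})=q_\beta^t\},\qquad 0<t<N_\beta. \]
We say that $\lambda$ is \emph{typical} if it lies on no $T_{\beta,t}$ with $\beta$ a non-Cartan root.

Baby Verma modules can also be formed for weights with values in a commutative algebra $R$. They are then free $R$-modules with the same basis.

\begin{lem}\label{lem:det}
Let $R$ be $\mc$ or $\mc[[s]]$, and let $y\in\Nn$. Let $\mu_1,\dots,\mu_m\in T(R)$ be pairwise distinct modulo the maximal ideal of $R$. The image of
\[ U\otimes R\longrightarrow\prod_{j=1}^m\End_R M_y(\mu_j) \]
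contains $md^2$ elements whose determinant, in the basis of matrix units, is $\pm\prod_j\mu_j(\Sh)^d$.
\end{lem}

\begin{proof}
By Nakayama's lemma there are $e_j\in U^0\otimes R$ with $\mu_{j'}(e_j)=\delta_{jj'}$. Consider the elements $F^{\mathbf a}e_jE^{\mathbf b}$ with $\mathbf a$ and $\mathbf b$ restricted. Such an element kills $F^{\mathbf c}v_{\mu_{j'}}$ if the height of $\deg E^{\mathbf c}$ is smaller than that of $\deg E^{\mathbf b}$. If the heights are equal, it sends this vector to
\[ \delta_{jj'}\,\mu_j\bigl(\hc(E^{\mathbf b}F^{\mathbf c})\bigr)F^{\mathbf a}v_{\mu_j}. \]
So the matrix of our elements is block triangular with respect to the height. Its diagonal part consists of one Shapovalov matrix for each pair $(\mathbf a,j)$.
\end{proof}

In particular $M_y(\lambda)$ is simple if $\lambda(\Sh)\ne0$.

\subsection{Change of Borel subalgebra}\label{sub:borel}
We adapt to $U$ the reflections of Verma modules used in \cite{HY}. For $0\le k\le r$, let $B_k\subset U$ be the image under $\mathsf T_k$ of the subalgebra $U^0U^+$ of $U(\chi_k)$. Put $M^k(\mu)=U\otimes_{B_k}\mc_\mu$. This module has degrees in $-w_kQ_+$, and $Z^\circ$ acts on it by a character $\kappa_k(\mu)$. We have $M^0(\mu)=M(\mu)$, and
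\begin{equation}\label{lowest}
M^r(\mu)\cong U\otimes_{U^0U^-}\mc_\mu.
\end{equation}
Indeed, both modules in \eqref{lowest} have degrees in $Q_+$, so the generator of each satisfies the defining relations of the other.

Fix $1\le k\le r$, and put $\beta=\beta_k$, $N=N_\beta$. Let $A_k$ be the subalgebra generated by $U^0$, $E_\beta$ and $F_\beta$. We denote its highest and lowest weight Verma modules by
\[ m^+(\mu)=\mc[F_\beta]v,\qquad m^-(\mu)=\mc[E_\beta]v', \]
and set $\bar m(\mu)=m^+(\mu)/F_\beta^Nm^+(\mu)$. In $m^+(\mu)$ we have
\begin{equation}\label{rankone}
E_\beta F_\beta^tv=\frac{q_\beta^t-1}{q_\beta-1}\bigl(q_\beta^{1-t}\mu(K_\beta)-\mu(L_\beta)\bigr)F_\beta^{t-1}v.
\end{equation}
Finally, for $\lambda\in T$ and $0\le k\le r$, put $\lambda_k=\lambda-\sum_{j\le k}(N_{\beta_j}-1)\beta_j$.

\begin{lem}\label{lem:borel}
1. There is a faithful exact functor $I_k$ from $A_k$-modules to $U$-modules such that $I_k(m^+(\mu))=M^{k-1}(\mu)$ and $I_k(m^-(\mu))=M^k(\mu)$.

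2. We have $\kappa_k(\lambda_k)=\kappa(\lambda)$.

3. Let $0<t<N$. The vector $F_\beta^tv\in m^+(\lambda_{k-1})$ is killed by $E_\beta$ if and only if $\lambda\in T_{\beta,t}$. In that case $\lambda-t\beta\in T_{\beta,N-t}$ and $\kappa(\lambda-t\beta)=\kappa(\lambda)$.
\end{lem}

\begin{proof}
1. By the properties of the Lusztig isomorphisms, the subalgebra $P_k$ generated by $B_{k-1}$ and $F_\beta$ is also generated by $B_k$ and $E_\beta$. The triangular decompositions give
\[ P_k=\mc[F_\beta]\otimes B_{k-1}=\mc[E_\beta]\otimes B_k. \]
The homogeneous components of $P_k$ of degree outside $\mz\beta$ span an ideal, and the quotient is $A_k$. The PBW basis of $U(\chi_{k-1})$, for a reduced expression beginning with $i_k$, shows that $U$ is a free right $P_k$-module. We take $I_k=U\otimes_{P_k}-$.

2. The vector $F_\beta^{N-1}v$ defines a nonzero map $m^-(\lambda_k)\to\bar m(\lambda_{k-1})$. Applying $I_k$ gives $\kappa_k(\lambda_k)=\kappa_{k-1}(\lambda_{k-1})$.

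3. Let $\rho_j$ be the character of $Q$ which takes the value $\chi(\gamma,\gamma)$ on each $\gamma=w_j\alpha_i$. By \cite[\S 2.3]{HY} we have $\rho_j(a)=\rho_{j-1}(a)\,\tilde\chi(\beta_j,a)^{N_{\beta_j}-1}$. So $\rho_j(a)\,\lambda_j(K_aL_a^{-1})$ does not depend on $j$. Since $\rho_{k-1}(\beta)=q_\beta$, we get
\[ q_\beta\,\lambda_{k-1}(K_\beta L_\beta^{-1})=\rho(\beta)\,\lambda(K_\beta L_\beta^{-1}), \]
and \eqref{rankone} gives the first claim. Subtracting $t\beta$ from $\lambda$ multiplies $\lambda(K_\beta L_\beta^{-1})$ by $q_\beta^{-2t}$, which gives the second. For the third, apply $I_k$ to the nonzero map $m^+(\lambda_{k-1}-t\beta)\to m^+(\lambda_{k-1})$ and use item 2.
\end{proof}

\subsection{Symplectic leaves}\label{sub:leaves}
In this subsection $U$ is a large quantum group. We recall the main results of \cite{AAY} (see \S 1.3 and Th.\,8.2 there).

There is a central Hopf subalgebra $Z_\chi\subset U$, containing $Z_0^+$ and $Z_0^-$, such that $U$ is a Poisson $Z_\chi$-order. The group $\Max Z_\chi$ is a product $B^+\times B^-$ of opposite Borel subgroups of a connected reductive group. The functions $E_\beta^{N_\beta}$ vanish at $(b_+,b_-)$ when $b_+$ lies in the torus $B^+\cap B^-$. A symplectic leaf is obtained by fixing two data: the conjugacy class of $b_+^{-1}b_-$, and the product of the torus components of $b_+$ and $b_-$ modulo a fixed subgroup of the torus.

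\begin{lem}\label{lem:leaf}
Every symplectic leaf of $\Max Z_\chi$ contains a point at which all the $E_\beta^{N_\beta}$ vanish.
\end{lem}

\begin{proof}
Every conjugacy class contains an element $g\in B^-$. Let $g_0$ be its torus component. For $h\in B^+\cap B^-$, the point $(h,hg)$ has $b_+^{-1}b_-=g$. The product of its torus components is $h^2g_0$, which takes all values as $h$ varies.
\end{proof}

\section{The center of $U$}\label{sec:center}

\begin{teo}\label{thm:center}
1. The center $Z$ is a direct summand of the $Z_0$-module $U$. It has a $Z_0$-basis $(c_V)_{V\in\Irr\uu}$ contained in $Z^\circ$.

2. The ring $Z$ is a Cohen--Macaulay domain, and $U$ is prime of PI degree $d$.
\end{teo}

\begin{proof}
1. Let $x\in\Max Z_0$ be a point at which the $E_\beta^{N_\beta}$ and $F_\beta^{N_\beta}$ vanish, and whose restriction to $Z_0^0$ is generic. Then $\Sh$ vanishes at none of the $n$ weights $\lambda$ above this restriction. By Lemma \ref{lem:det} and a comparison of dimensions,
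\begin{equation}\label{genfibre}
U_x\cong\prod_\lambda\End_\mc M_0(\lambda).
\end{equation}
So $U$ is semiprime, and Th.\,\ref{thm:hopf} applies. Since $Z_0$ is factorial, each summand $\mathcal E_{V^*\boxtimes V}$ has a free generator $c_V$.

The group $\Hom(Q,\mc^\times)$ acts on $U$ through the grading, by Hopf automorphisms which preserve $Z_0$. So it permutes the finitely many summands $\mathcal E_Y$. Being divisible, it preserves each of them, and hence multiplies $c_V$ by units of $Z_0$. These units have degree zero, and $U$ is torsion free over $Z_0$. Comparing homogeneous components, we find that $c_V$ is homogeneous.

As $Z$ is a direct summand of $U$, the images of the $c_V$ in \eqref{genfibre} are linearly independent. In particular $c_V$ acts by a nonzero scalar on some graded module $M_0(\lambda)$. So its degree is zero.

2. The ring $Z$ is Cohen--Macaulay because it is finite and free over a regular ring. Its rank is $n$, since the simple $\uu$-modules are classified by their highest weights.

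Regard $Z_0^0$ as the quotient of $Z_0$ by the $E_\beta^{N_\beta}$ and $F_\beta^{N_\beta}$. The action on the modules $M_0(\lambda)$ defines an algebra map
\[ Z\otimes_{Z_0}Z_0^0\to U^0,\qquad c_V\mapsto\hc(c_V). \]
It is injective, by the linear independence just noted. So its source is a domain, whose fraction field has degree $n$ over that of $Z_0^0$. Choose $z\in Z$ whose image generates this extension. The characteristic polynomial of $z$ on the $Z_0$-module $Z$ is monic of degree $n$, and its image in $Z_0^0[X]$ is irreducible. By Gauss's lemma it is irreducible over $\mathbb K=\mathrm{Frac}(Z_0)$. Hence $Z\otimes_{Z_0}\mathbb K$ is a field.

The semisimple algebra $U\otimes_{Z_0}\mathbb K$ is therefore simple, and its dimension over its center is $nd^2/n=d^2$. This proves the theorem.
\end{proof}

\begin{cor}\label{cor:xi}
The center acts on $M_y(\lambda)$ by a character $\xi(y,\lambda)$, and $\xi\colon\Nn\times T\to\Max Z$ is a morphism. If $\kappa(\mu)=\kappa(\lambda)$, then $\xi(y,\mu)=\xi(y,\lambda)$ for all $y$.
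\end{cor}

\begin{proof}
The algebra $Z$ is generated by $Z_0^+$, $Z_0^-$ and $Z^\circ$. These act by the counit, by $y$ and by $\kappa(\lambda)$ respectively.
\end{proof}

The same argument applies to weights with values in any commutative algebra. The image of $\xi$ is the set of points of $\Max Z$ at which the $E_\beta^{N_\beta}$ vanish.

\begin{remark}
Theorem \ref{thm:hopf} also applies to $\bar U=U\otimes_{Z_0}Z_0^0$. Comparing ranks of direct summands, we see that the $c_V$ form a $Z_0^0$-basis of $\mathcal Z(\bar U)$. So every central element of $\bar U$ lifts to $Z$, and $\hc(Z)$ is the subalgebra of $U^0$ described by explicit equations in \cite[Th.\,10.4]{BY}.
\end{remark}

\section{The Azumaya locus of $U$}\label{sec:azumaya}

\subsection{Baby Verma modules over free points}
We call $\lambda\in T_{\beta,t}$ \emph{general} if no weight with the same restriction to $Z_0^0$ lies on a hypersurface $T_{\gamma,t'}$ with $\gamma\ne\beta$. These weights form a coset of a finite subgroup of $T$, and distinct positive roots are not proportional. So the general points form a dense open subset of $T_{\beta,t}$.

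\begin{lem}\label{lem:length}
Let $\lambda\in T_{\beta,t}$ be general, and assume that $\xi(y,\lambda)$ is a free point. Then $\beta$ is a Cartan root and $M_y(\lambda)$ is simple.
\end{lem}

\begin{proof}
Put $N=N_\beta$, $\Sigma=\{\mu\in T\mid\kappa(\mu)=\kappa(\lambda)\}$ and $m=|\Sigma|$. This set is finite, since $Z_0^0\subset Z^\circ$. Applying Lemma \ref{lem:borel}(3) twice, we see that $\Sigma$ contains
\[ \lambda,\qquad\lambda-t\beta,\qquad\lambda-N\beta. \]
Evaluation on $K_\beta$ shows that the second weight differs from the other two. If $\beta$ is not a Cartan root, then the first and third differ on some $K_aL_a^{-1}$. So $m\geq2$, and $m\geq3$ unless $\beta$ is a Cartan root.

Let $R=\mc[[s]]$. Define $\eta\in T(R)$ by $\eta(K_{\alpha_i})=e^s$ and $\eta(L_{\alpha_i})=1$. Let $A$ be the image of $U\otimes R$ in
\[ \mathcal M=\prod_{\mu\in\Sigma}\End_RM_y(\mu\eta), \]
where $\mu\eta$ is the product in the torus. We bound the length of the $R$-module $\mathcal M/A$ in two ways.

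\emph{Upper bound.} Let $m_j=|\Sigma\cap T_{\beta,j}|$ for $0<j<N$. The translation by $-j\beta$ maps $\Sigma\cap T_{\beta,j}$ injectively into $\Sigma\cap T_{\beta,N-j}$, by Lemma \ref{lem:borel}(3). So $m_j=m_{N-j}$. Since $\lambda$ is general, \eqref{shap} shows that $(\mu\eta)(\Sh)$ has valuation $d(N-j)/N$ if $\mu\in\Sigma\cap T_{\beta,j}$, and is a unit for the other $\mu\in\Sigma$. Lemma \ref{lem:det} now gives
\begin{equation}\label{upper}
\len(\mathcal M/A)\le d^2\sum_{j=1}^{N-1}m_j\frac{N-j}{N}=\frac{d^2}{2}\sum_{j=1}^{N-1}m_j\le\frac{md^2}{2}.
\end{equation}

\emph{Lower bound.} The center of $\mathcal M$ is $R^m$. By Cor.\,\ref{cor:xi}, $Z$ maps into the local subring $R'=R\cdot 1+sR^m$, which has colength $m-1$ in $R^m$. The elements of $Z$ which do not vanish at $\xi=\xi(y,\lambda)$ map to units of $R'$. Choose $u_1,\dots,u_{d^2}\in U$ forming a basis of $U_{(\xi)}$ over $Z_{(\xi)}$. In $\mathcal M$ we then have
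\[ A\ \subset\ A':=\sum_iR'u_i\ \subset\ A'':=\sum_iR^mu_i. \]
By \eqref{upper}, $A''$ has rank $md^2$ over $R$, so it is free over $R^m$ on the $u_i$. Hence $A''/A'$ has length $(m-1)d^2$, and
\begin{equation}\label{lower}
\len(\mathcal M/A)\geq(m-1)d^2+\len(\mathcal M/A'').
\end{equation}

Since $m\geq2$, the inequalities \eqref{upper} and \eqref{lower} force $m=2$ and $A''=\mathcal M$. The first equality shows that $\beta$ is a Cartan root. The second shows that the $u_i$ span $\End_\mc M_y(\lambda)$.
\end{proof}

\begin{prop}\label{prop:free}
If $\xi(y,\lambda)$ is a free point, then $\lambda$ is typical and $M_y(\lambda)$ is simple.
\end{prop}

\begin{proof}
Choose $u_1,\dots,u_{d^2}\in U$ which form a basis of $U$ over a neighbourhood of $\xi(y,\lambda)$ in $\Max Z$. Let $O\subset\Nn\times T$ be the preimage of this neighbourhood.

If $\lambda\in T_{\beta,t}$, then $O$ meets the irreducible variety $\Nn\times T_{\beta,t}$. So it contains a point $(y',\lambda')$ with $\lambda'$ general in $T_{\beta,t}$, and $\beta$ is a Cartan root by Lemma \ref{lem:length}. Thus $\lambda$ is typical.

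Let $f(y',\lambda')$ be the determinant of the images of the $u_i$ in $\End_\mc M_{y'}(\lambda')$. This is a regular function on $O$, and by Burnside's theorem it vanishes exactly where $M_{y'}(\lambda')$ is not simple. Its zero set lies in the union of the $\Nn\times T_{\beta,t}$, by Lemma \ref{lem:det}. If this set were nonempty, it would be a hypersurface of $O$, and so would contain a dense open subset of some $\Nn\times T_{\beta,t}$. This contradicts Lemma \ref{lem:length}.
\end{proof}

\subsection{Self-extensions of Verma modules}

\begin{prop}\label{prop:ext}
Assume that every weight $\mu$ with $\kappa(\mu)=\kappa(\lambda)$ is typical. Then $\Ext^i_U(M(\lambda),M(\lambda))=0$ for $i\gg0$.
\end{prop}

\begin{proof}
Put $\kappa=\kappa(\lambda)$. Let $\mathcal F$ be the class of $U$-modules $X$ such that $\Ext^i_U(M(\lambda),X)=0$ for $i\gg0$. If two terms of a short exact sequence are in $\mathcal F$, so is the third. We prove the following statement by descending induction on $k$; the case $k=0$ contains the proposition.
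\[ (*_k)\qquad M^k(\mu)\in\mathcal F\quad\text{whenever }\kappa_k(\mu)=\kappa. \]

\emph{The case $k=r$.} We have $\Ext^i_U(M(\lambda),X)=\Ext^i_{B_0}(\mc_\lambda,X)$, where $B_0=U^0U^+$. By \eqref{lowest}, the $B_0$-module $M^r(\mu)$ is $B_0\otimes_{U^0}\mc_\mu$. It has a finite free resolution, since $U^0$ is a Laurent polynomial ring. Now $B_0$ is an affine Noetherian PI Hopf algebra, so it has finite injective dimension over itself \cite{WZ}. Hence $M^r(\mu)$ has finite injective dimension over $B_0$, and $(*_r)$ holds.

Next assume $(*_k)$, and let $\kappa_{k-1}(\mu)=\kappa$. We use the notation of \S\ref{sub:borel}, with $\beta=\beta_k$.

\emph{The step at a non-Cartan root.} Write $\mu=\nu_{k-1}$ with $\nu\in T$. By Lemma \ref{lem:borel}(2) we have $\kappa(\nu)=\kappa$, so $\nu$ is typical. By Lemma \ref{lem:borel}(3), the $N$-dimensional module $m^+(\mu)$ is then generated by its lowest weight vector. So $m^+(\mu)\cong m^-(\nu_k)$, and $M^{k-1}(\mu)\cong M^k(\nu_k)$ lies in $\mathcal F$.

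\emph{The step at a Cartan root.} Let $S$ be a graded composition factor of $\bar m(\mu)$. It is a finite dimensional graded quotient of some $m^-(\mu')=\mc[E_\beta]v'$. Since $\mc[E_\beta]$ is a polynomial ring, the kernel is generated by some $E_\beta^jv'$ and is isomorphic to $m^-(\mu'+j\beta)$. Applying $I_k$, we get an exact sequence
\[ 0\to M^k(\mu'+j\beta)\to M^k(\mu')\to I_k(S)\to0. \]
The module $I_k(S)$ is a nonzero subquotient of $M^{k-1}(\mu)$. So $Z^\circ$ acts by $\kappa$ on it, and hence on the other two terms. By $(*_k)$ we obtain $I_k(S)\in\mathcal F$, and therefore $I_k(\bar m(\mu))\in\mathcal F$.

The central element $z=F_\beta^N$ gives an exact sequence
\[ 0\to M^{k-1}(\mu)\xrightarrow{\ z\ }M^{k-1}(\mu)\to I_k(\bar m(\mu))\to0. \]
So for $i\gg0$, $z$ acts surjectively on $X^i=\Ext^i_U(M(\lambda),M^{k-1}(\mu))$. Compute $X^i$ with a resolution of $M(\lambda)$ by finitely generated graded free modules. It is then a graded subquotient of a finite sum of shifts of $M^{k-1}(\mu)$.

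Let $h\colon Q\to\mz$ be the linear form which takes the value $1$ on all the $w_{k-1}\alpha_j$. It is bounded above on the degrees of $M^{k-1}(\mu)$, and so on those of $X^i$. But $h(\deg z)=-N<0$. So the surjectivity of $z$ forces $X^i=0$. This proves $(*_{k-1})$.
\end{proof}

\subsection{Azumaya points and smooth points}

\begin{teo}\label{thm:verma}
For $y\in\Nn$ and $\lambda\in T$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $M_y(\lambda)$ is simple;
\item[(b)] $\xi(y,\lambda)$ is an Azumaya point;
\item[(c)] $\xi(y,\lambda)$ is a free point;
\item[(d)] $\xi(y,\lambda)$ is a smooth point.
\end{enumerate}
They imply that $\lambda$ is typical.
\end{teo}

\begin{proof}
The module $M_y(\lambda)$ has dimension $d$, which is the PI degree of $U$. So (a) implies (b), and (b) implies (c), by \S\ref{sub:azumaya}. By Prop.\,\ref{prop:free}, (c) implies both (a) and the last claim. By Lemma \ref{lem:smooth}(1), (d) implies (c).

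Assume (a)--(c). If $\kappa(\mu)=\kappa(\lambda)$, then $\xi(y,\mu)=\xi(y,\lambda)$ by Cor.\,\ref{cor:xi}, so $\mu$ is typical by Prop.\,\ref{prop:free}. Thus Prop.\,\ref{prop:ext} applies. As $M(\lambda)$ is free over the polynomial ring $Z_0^-$, the Koszul complex is a finite resolution of $M_y(\lambda)$ by finite sums of copies of $M(\lambda)$. Using it in both arguments, we get $\Ext^i_U(M_y(\lambda),M_y(\lambda))=0$ for $i\gg0$. Lemma \ref{lem:smooth}(2) gives (d).
\end{proof}

\begin{teo}\label{thm:main}
If $U$ is a large quantum group, then its Azumaya locus is the smooth locus of $\Max Z$.
\end{teo}

\begin{proof}
We use the Poisson $Z_\chi$-order structure of \S\ref{sub:leaves}. Let $I\subset Z$ be the radical ideal of the singular locus. Every derivation of $U$ preserves $Z$, and every derivation of $Z$ preserves $I$ \cite{Se}. So the four algebras
\[ U,\qquad U\times U/IU,\qquad Z,\qquad Z\times Z/I \]
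are Poisson $Z_\chi$-orders, where $Z_\chi$ is embedded diagonally in the products.

For $x\in\Max Z_\chi$, let $p(x)$ be the number of points of $\Max Z$ above $x$, and $a(x)$ the number of Azumaya points above $x$. Let $p'(x)$ and $a'(x)$ be the numbers of singular points in these two sets. Then $p(x)$ and $p'(x)$ count the simple modules of $Z_x$ and $(Z/I)_x$. Likewise $a(x)$ and $a'(x)$ count the simple modules of dimension $d$ of $U_x$ and $(U/IU)_x$. By \S\ref{sub:poisson}, these four functions are constant on symplectic leaves.

By Lemma \ref{lem:leaf}, each leaf contains a point $x$ at which the $E_\beta^{N_\beta}$ vanish. The points of $\Max Z$ above such an $x$ have the form $\xi(y,\lambda)$. So Th.\,\ref{thm:verma} gives
\[ a'(x)=0,\qquad a(x)=p(x)-p'(x). \]
These equalities therefore hold for every $x\in\Max Z_\chi$. The first says that all Azumaya points are smooth. Given this, the second says that all smooth points are Azumaya points.
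\end{proof}

\begin{remark}\label{rk:usual}
Let $U$ be a large quantum group with $\chi$ symmetric. The elements $K_{\alpha_i}L_{\alpha_i}$ are then central, and the version with a single Cartan part is $\check U=U/(K_{\alpha_i}L_{\alpha_i}-1)$. Adjoin to $U$ square roots $z_i$ of these elements, and rescale $K_{\alpha_i}$ and $E_i$ by $z_i^{-1}$. The resulting algebra is $\check U\otimes\mc[z_1^{\pm1},\dots,z_\theta^{\pm1}]$. The center and both loci are compatible with this \'etale base change, so Th.\,\ref{thm:main} holds for $\check U$.

For a Lie superalgebra $\mathfrak g$ and a root of unity $\epsilon$ of odd order $l$, one takes $\chi(a,b)=(-1)^{|a||b|}\epsilon^{(a,b)}$, where $|a|$ is the parity. Adjoining the parity operator $\sigma$ to $\check U$ gives $U_\epsilon(\mathfrak g)\rtimes\mz/2$, whose modules are the $U_\epsilon(\mathfrak g)$-supermodules (compare \cite[Ex.\,1.1]{BY}). If $\beta$ is an odd root, then $\sigma K_\beta^l$ is a central square root of $K_\beta^{2l}$. So this is again an \'etale base change, and Th.\,\ref{thm:main} holds for $U_\epsilon(\mathfrak g)\rtimes\mz/2$ as well.
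\end{remark}

\end{document}
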